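\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\SYT}{\mathrm{SYT}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title[The exotic Robinson--Schensted correspondence]
{A short proof of the exotic Robinson--Schensted correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
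We give a short proof of Henderson and Trapa's description of the irreducible components of the conormal variety for the symplectic group acting on vectors and flags. When the inverse of the symplectic form is treated as an unknown, the moment map equation becomes linear. Irreducibility and dimension can then be read off directly, with no counting argument.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Robinson--Schensted correspondence} matches permutations with pairs of standard Young tableaux of equal shape. Steinberg \cite{st1,st2} recovered it from the action of the general linear group on pairs of flags, by listing the irreducible components of the conormal variety in two ways: by orbits, and by components of Springer fibres. Travkin \cite{travkin} did the same for two flags and a vector, and obtained the \emph{mirabolic} correspondence.

Now let $V$ be a complex symplectic vector space of dimension $2n$, let $G=GL(V)$ and $K=Sp(V)$, and let $G/B$ be the variety of complete flags in $V$. Motivated by Kato's exotic nilpotent cone \cite{kato}, Henderson and Trapa \cite{ht} studied the conormal variety $Y$ for the action of $K$ on $V\times G/B$. Their main theorem \cite[Theorem 3.9]{ht} describes the irreducible components of $Y$, and yields the \emph{exotic Robinson--Schensted correspondence}
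\begin{equation} \label{exoticeqn}
R_{2n}'\;\longleftrightarrow\,\coprod_{(\mu;\nu)\in\cQ_{2n}'}\;\SYT(\mu+\nu).
\end{equation}
Here $R_{2n}'$ labels the $K$-orbits in $V\times G/B$, the set of bipartitions $\cQ_{2n}'$ is defined in \eqref{qdef}, and $\SYT(\lambda)$ is the set of standard tableaux of shape $\lambda$. The character sheaves that prompted \cite{ht} were later studied by Shoji and Sorlin \cite{ss}. Related correspondences, for other varieties, are due to Fresse and Nishiyama \cite{fn} and to Nandakumar, Rosso and Saunders \cite{nrs}; the latter is also called exotic, but is a different bijection.

As far as we know, the only proof of the theorem so far is the original one. It divides $Y$ into pieces $Y_{\mu;\nu}^T$ and maps them to the exotic nilpotent cone, which first requires a nilpotence result. Kato's classification of orbits, a dimension formula from \cite{ahs}, and equations from \cite{ahj} then show that each piece is empty or irreducible. Nonemptiness and the dimension are obtained indirectly, by proving that the two sides of \eqref{exoticeqn} have equal size. That step combines an enumeration of Matsuki \cite{matsuki} with the decomposition of an induced representation of $S_{2n}$.

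Our proof uses none of these ingredients. A point of $Y$ consists of a flag, a nilpotent endomorphism $x$, and vectors $v,u$, subject to the moment map equation. In terms of the inverse $\omega\in\Lambda^2V$ of the symplectic form, that equation is
\begin{equation} \label{lineareqn}
\omega(f\circ x,f)=f(v)f(u),\text{ for all }f\in V^*.
\end{equation}
We fix $(v,x)$ and solve for $(\omega,u)$. Then \eqref{lineareqn} is a square system of homogeneous linear equations, whose cokernel is the symmetric square of the $\C[x]$-module $V/\C[x]v$. This gives irreducibility and dimension together. A short separate argument decides, from the same module, whether $\omega$ can be nondegenerate. The only results we quote for the theorem are the classification of pairs $(v,x)$ under the general linear group \cite{ah,travkin} and the description of Springer fibres in type $A$ \cite{spaltenstein,st1}.

Several of the ideas have earlier sources. The pieces $Y_{\mu;\nu}^T$, and the use of the self-adjoint operator $x+\tau_{v,u}$ below, come from \cite{ht}. The symplectic form is also allowed to vary in Terada's work \cite{terada} on a different Steinberg-type variety. Proposition \ref{feedbackprop} is a case of the classical feedback classification of linear control systems, associated with Brunovsk\'y \cite{brunovsky}. The doubling construction in Proposition \ref{existprop} is taken from \cite[Section 6]{ah}.

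In Section 2, we fix notation and give a direct proof of Matsuki's classification of the $K$-orbits in $V\times G/B$, which serves only to label the left-hand side of \eqref{exoticeqn}. In Section 3, we prove the theorem, independently of that classification, and deduce the correspondence.

\section{$K$-orbits in $V\times G/B$}

Write $\langle\cdot,\cdot\rangle$ for the form on $V$, and $y^\perp$ for the adjoint of $y\in\fg=\End(V)$. The subspaces
\[
\fk=\Lie(K)=\{y\in\fg\,|\,y^\perp=-y\}\quad\text{and}\quad S=\{y\in\fg\,|\,y^\perp=y\}
\]
are orthogonal complements for the trace form. Note that $y\in S$ if and only if $\langle a,ya\rangle=0$ for all $a\in V$, and that $S$ is closed under taking powers. For $v,u\in V$, let $\tau_{v,u}$ be the endomorphism $a\mapsto\langle u,a\rangle v$. Its adjoint is $-\tau_{u,v}$.

Let $R_{2n}$ be the set of $w\in S_{2n}$ for which $i\mapsto i^*=w(2n+1-i)$ is an involution without fixed points. This set labels the $K$-orbits in $G/B$ \cite[Proposition 10.4.1]{rs}. A flag $V_\bullet$ lies in the orbit $\cO_w$ when $V$ has a basis $e_1,\cdots,e_{2n}$ such that each $V_i$ is spanned by $e_1,\cdots,e_i$, and $\langle e_i,e_j\rangle\neq0$ exactly when $j=i^*$.

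Given $w\in R_{2n}$, write $i\preceq j$ if $i\leq j$ and $w^{-1}(i)\leq w^{-1}(j)$; the second condition is the same as $j^*\leq i^*$. Let $R_{2n}'$ be the set of pairs $(w,\alpha)$ where $w\in R_{2n}$ and $\alpha\subseteq\{1,\cdots,2n\}$ is a lower set for $\preceq$. Following \cite{travkin,ht}, let $\cO_{w,\alpha}$ be the $K$-stable set of pairs $(v,V_\bullet)\in V\times\cO_w$ such that, for all $0\leq i,j\leq 2n$,
\begin{equation} \label{orbiteqn}
v\in V_i+V_{2n-j}^\perp\Longleftrightarrow\alpha\subseteq\{1,\cdots,i\}\cup w\{1,\cdots,j\}.
\end{equation}
The next result is \cite[Theorem 1.15(i)]{matsuki}, in the labelling of \cite{ht}.

\begin{prop} \label{orbitprop}
The sets $\cO_{w,\alpha}$, for $(w,\alpha)\in R_{2n}'$, are the distinct $K$-orbits in $V\times G/B$.
\end{prop}
\begin{proof}
Fix $V_\bullet\in\cO_w$ and a basis as above. Then $V_i+V_{2n-j}^\perp$ is spanned by the $e_k$ with $k$ in the lower set $\{1,\cdots,i\}\cup w\{1,\cdots,j\}$. These lower sets include the complement of $\{l\,|\,l\succeq k\}$ for every $k$. So \eqref{orbiteqn} says precisely that $\alpha$ is the lower set generated by the support of $v$. The vectors with this property form a dense open subset of $V_\alpha=\mathrm{span}\{e_i\,|\,i\in\alpha\}$, and we must show that the stabilizer $H\subseteq K$ of $V_\bullet$ is transitive on that subset. It is enough to prove that $\fh v\supseteq V_\alpha$ for each such $v$, where $\fh=\Lie(H)$, since then every $H$-orbit in the subset is open.

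Let $u\in(\fh v)^\perp$, and put $u_i=\langle u,e_i\rangle$ and $v_i=\langle e_i,v\rangle$. If $i\preceq j^*$, that is, if $i\leq j^*$ and $j\leq i^*$, then $\tau_{e_i,e_j}+\tau_{e_j,e_i}\in\fh$. Hence
\begin{equation} \label{tangenteqn}
u_iv_j+u_jv_i=0\quad\text{whenever }i\preceq j^*.
\end{equation}
Suppose that $u_i\neq0$ for some $i\in\alpha$. Choose $j^*\succeq i$ in the support of $v$, so that $v_j\neq0$. By \eqref{tangenteqn}, all of $u_i,v_i,u_j,v_j$ are nonzero. Applying \eqref{tangenteqn} to the pairs $(i,i)$ and $(j,j)$, we see that $i^*<i$ and $j^*<j$. But then $i\leq j^*<j\leq i^*<i$, which is absurd. Thus $(\fh v)^\perp\subseteq V_\alpha^\perp$, as required.
\end{proof}

\section{The conormal variety}

Let $\cN\subset\fg$ be the nilpotent cone. For $x\in\cN$, the Springer fibre $(G/B)_x$ consists of the flags with $x(V_i)\subseteq V_{i-1}$ for all $i$. Using $\langle\cdot,\cdot\rangle$ and the trace form, we write points of $T^*(V\times G/B)$ as quadruples $(v,u,V_\bullet,x)$ with $v,u\in V$, $x\in\cN$ and $V_\bullet\in(G/B)_x$. On the tangent vector defined by $k\in\fk$, such a covector takes the value
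\[
\langle u,kv\rangle+\tr(xk)=\tr((x+\tau_{v,u})k).
\]
So the \emph{conormal variety}, the union of the conormal bundles of the $K$-orbits, is
\begin{equation} \label{yeqn}
Y=\{(v,u,V_\bullet,x)\in T^*(V\times G/B)\,|\,x+\tau_{v,u}\in S\}.
\end{equation}

We now state the two results to be quoted. For a partition $\lambda$, put $d(\lambda)=\sum_i(i-1)\lambda_i$.

First, let $x\in\cN$ have Jordan type $\lambda$. For $T\in\SYT(\lambda)$, let $(G/B)_x^T$ consist of those $V_\bullet\in(G/B)_x$ for which the Jordan type of each $x|_{V_i}$ is the shape occupied by $1,\cdots,i$ in $T$. These sets partition $(G/B)_x$, and by \cite{spaltenstein,st1} each is nonempty and irreducible, with
\begin{equation} \label{spalteqn}
\dim(G/B)_x^T=d(\lambda).
\end{equation}

Second, let $M$ be any finite-dimensional complex vector space, and consider pairs $(v,x)$ with $v\in M$ and $x\in\End(M)$ nilpotent. The \emph{type} $\lambda$ and \emph{cotype} $\kappa$ of $(v,x)$ are the Jordan types of $x$ on $M$ and on $M/\C[x]v$ respectively. By \cite[Proposition 2.3, Lemma 2.5, Proposition 2.8]{ah} (see also \cite[Theorem 1]{travkin}), the $GL(M)$-orbits of pairs are labelled by the bipartitions $(\mu;\nu)$ of $\dim M$. The orbit $\cO_{\mu;\nu}$ consists of the pairs with
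\begin{equation} \label{typeeqn}
\lambda_i=\mu_i+\nu_i,\quad\kappa_i=\nu_i+\mu_{i+1}\quad\text{for all }i,
\end{equation}
and the stabilizer of such a pair has dimension
\begin{equation} \label{stabeqn}
\dim GL(M)^{(v,x)}=2d(\lambda)+|\nu|.
\end{equation}
The equations \eqref{typeeqn} amount to $\lambda_i-\kappa_i=\mu_i-\mu_{i+1}$ and $\kappa_i-\lambda_{i+1}=\nu_i-\nu_{i+1}$. So for $|\lambda|=\dim M$, a pair of type $\lambda$ and cotype $\kappa$ exists if and only if
\begin{equation} \label{interlaceeqn}
\lambda_1\geq\kappa_1\geq\lambda_2\geq\kappa_2\geq\cdots.
\end{equation}

From now on, $\cO_{\mu;\nu}$ denotes an orbit in $V\times\cN$. As in \cite{ht}, let $\cQ_{2n}'$ be the set of bipartitions $(\mu;\nu)$ of $2n$ such that
\begin{equation} \label{qdef}
\mu_1-\mu_2+\mu_3-\cdots=\nu_1-\nu_2+\nu_3-\cdots.
\end{equation}
Since $|\mu|+|\nu|=2n$, this says that $\nu_1+\mu_2+\nu_3+\mu_4+\cdots=n$. It is therefore a condition on the cotype alone:
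\begin{equation} \label{kappaeqn}
(\mu;\nu)\in\cQ_{2n}'\Longleftrightarrow\kappa_1+\kappa_3+\kappa_5+\cdots=n.
\end{equation}

Our first task is to find which orbits $\cO_{\mu;\nu}$ occur in $Y$. For $x,y\in\fg$, write $(v,x)\sim(v,y)$ if $\im(y-x)\subseteq\C v$, or equivalently if $y=x+\tau_{v,u}$ for some $u$. This is a $G$-invariant equivalence relation on $V\times\fg$, known in control theory as feedback. If $(v,x)\sim(v,y)$, then a subspace containing $v$ is $x$-stable exactly when it is $y$-stable. Hence $\C[x]v=\C[y]v$, and $x$ and $y$ induce the same endomorphism of the quotient by this subspace.

\begin{prop} \label{feedbackprop}
If $(v,x),(v',x')\in V\times\cN$ have the same cotype, then $g(v,x)\sim(v',x')$ for some $g\in G$.
\end{prop}
\begin{proof}
Let $\kappa$ be the cotype, and put $W=\C[x]v$ and $m=\dim W=2n-|\kappa|$. The case $m=0$ is the Jordan normal form, so assume $m>0$. Choose $f\in V^*$ with $f(x^iv)=\delta_{i,m-1}$ for all $i\geq0$. Then
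\[
U=\{a\in V\,|\,f(x^ia)=0\text{ for }0\leq i<m\}
\]
is a complement to $W$. Define $x_0a=xa-f(x^ma)v$, so that $(v,x)\sim(v,x_0)$. Since $x^mW=0$, we have $x_0=x$ on $W$. Moreover $x_0$ preserves $U$, because
\[
f(x^ix_0a)=f(x^{i+1}a)-\delta_{i,m-1}f(x^ma)=0\quad\text{for }a\in U,\ 0\leq i<m.
\]
Thus $x_0$ is the direct sum of a nilpotent Jordan block generated by $v$ and an endomorphism of $U\cong V/W$ of Jordan type $\kappa$. The $G$-orbit of $(v,x_0)$ therefore depends only on $\kappa$. Applying the same construction to $(v',x')$ gives the result.
\end{proof}

\begin{prop} \label{existprop}
There exist $(v,x)\in\cO_{\mu;\nu}$ and $u\in V$ with $x+\tau_{v,u}\in S$ if and only if $(\mu;\nu)\in\cQ_{2n}'$.
\end{prop}
\begin{proof}
Let $\kappa$ be the cotype of $\cO_{\mu;\nu}$. We use the criterion \eqref{kappaeqn}.

Suppose that $(v,x)\in\cO_{\mu;\nu}$ and $y=x+\tau_{v,u}\in S$, and put $W=\C[x]v=\C[y]v$. Since $\langle y^iv,y^jv\rangle=\langle v,y^{i+j}v\rangle=0$, we have $W\subseteq W^\perp$. The restriction of $y$ to $W^\perp\cong(V/W)^*$ is the transpose of the endomorphism of $V/W$ induced by $y$, or equally by $x$. So it is nilpotent of Jordan type $\kappa$. Let $\sigma$ be the Jordan type of $y$ on the symplectic space $W^\perp/W$. On that space every power $y^k$ has even rank, because $\langle a,y^kb\rangle$ is an alternating form. Hence $\sigma_{2i-1}=\sigma_{2i}$ for all $i$. Now the pair $(v,y|_{W^\perp})$ has type $\kappa$ and cotype $\sigma$, so \eqref{interlaceeqn} forces $\sigma_{2i-1}=\kappa_{2i}=\sigma_{2i}$. Therefore
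\[
2n=2\dim W^\perp-\dim(W^\perp/W)=2|\kappa|-|\sigma|=2(\kappa_1+\kappa_3+\cdots).
\]

Conversely, suppose that $\kappa_1+\kappa_3+\cdots=n$. Write $V=M\oplus M^*$ with both summands Lagrangian. By \eqref{interlaceeqn}, there is a pair $(v,z)$ on $M$ of type $(\kappa_1,\kappa_3,\cdots)$ and cotype $(\kappa_2,\kappa_4,\cdots)$. Then $y=z\oplus z^{\mathrm t}$ lies in $\cN\cap S$, and $(v,y)$ has cotype $\kappa$, since $V/\C[y]v=(M/\C[z]v)\oplus M^*$. By Proposition \ref{feedbackprop}, there is some $(v,x)\in\cO_{\mu;\nu}$ with $(v,x)\sim(v,y)$, which is what we need.
\end{proof}

Next we make the condition in \eqref{yeqn} linear. Regard $\Lambda^2V$ as the space of alternating forms on $V^*$, and $\Sym^2V$ as the space of quadratic forms on $V^*$. For $(v,x)\in V\times\cN$, define the vector space
\[
L_{v,x}=\{(\omega,u)\in\Lambda^2V\oplus V\,|\,\omega(f\circ x,f)=f(v)f(u)\text{ for all }f\in V^*\}.
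\]
The definition makes no reference to $\langle\cdot,\cdot\rangle$, so $gL_{v,x}=L_{gv,gxg^{-1}}$ for every $g\in G$. Let $\omega_0\in\Lambda^2V$ be the form obtained by transporting $\langle\cdot,\cdot\rangle$ to $V^*$ along $a\mapsto\langle a,\cdot\rangle$. Its stabilizer in $G$ is $K$. If $f=\langle a,\cdot\rangle$, then $f\circ x=\langle x^\perp a,\cdot\rangle$, so
\[
\langle a,(x+\tau_{v,u})a\rangle=\omega_0(f\circ x,f)-f(v)f(u).
\]
Consequently,
\begin{equation} \label{keyeqn}
x+\tau_{v,u}\in S\Longleftrightarrow(\omega_0,u)\in L_{v,x}.
\end{equation}

\begin{prop} \label{linearprop}
If $(v,x)\in\cO_{\mu;\nu}$, then $\dim L_{v,x}=d(\mu+\nu)+|\nu|$.
\end{prop}
\begin{proof}
By definition, $L_{v,x}$ is the kernel of the linear map
\[
\Lambda^2V\oplus V\to\Sym^2V:(a\wedge b,u)\mapsto(xa)\cdot b-a\cdot(xb)-v\cdot u.
\]
The source and target both have dimension $2n^2+n$, so the kernel has the same dimension as the cokernel. Make $V$ a module over $A=\C[t]$, with $t$ acting as $x$. Dividing $\Sym^2V$ by the elements $(xa)\cdot b-a\cdot(xb)$ gives $\Sym_A^2V$, and dividing further by the elements $v\cdot u$ gives $\Sym_A^2(V/Av)$. Since $V/Av\cong\bigoplus_iA/(t^{\kappa_i})$, where $\kappa$ is the cotype, the cokernel is isomorphic to $\bigoplus_{i\leq j}A/(t^{\kappa_j})$. By \eqref{typeeqn}, its dimension is
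\[
\sum_jj\kappa_j=\sum_jj\nu_j+\sum_j(j-1)\mu_j=d(\mu+\nu)+|\nu|.\qedhere
\]
\end{proof}

Let $\cT_{2n}'$ denote the right-hand side of \eqref{exoticeqn}. To each $((\mu;\nu),T)\in\cT_{2n}'$ attach the set
\[
Y_{\mu;\nu}^T=\{(v,u,V_\bullet,x)\in Y\,|\,(v,x)\in\cO_{\mu;\nu},\ V_\bullet\in(G/B)_x^T\}.
\]
It is locally closed in $Y$, being defined by rank conditions. By Proposition \ref{existprop}, every point of $Y$ lies in exactly one of these sets. We can now prove the theorem of Henderson and Trapa.

\begin{thm} \label{mainthm}
For every $((\mu;\nu),T)\in\cT_{2n}'$, the variety $Y_{\mu;\nu}^T$ is nonempty and irreducible, and has dimension $2n^2+n$. The map $((\mu;\nu),T)\mapsto\overline{Y_{\mu;\nu}^T}$ is a bijection from $\cT_{2n}'$ to the set of irreducible components of $Y$.
\end{thm}
\begin{proof}
Put $\lambda=\mu+\nu$, and fix $(v,x)\in\cO_{\mu;\nu}$ as in Proposition \ref{existprop}. By \eqref{keyeqn}, the open subset $L^\circ$ of the vector space $L_{v,x}$ on which $\omega$ is nondegenerate is nonempty. The map $g\mapsto g^{-1}\omega_0$ makes $G$ a principal $K$-bundle over the variety of nondegenerate elements of $\Lambda^2V$. Its pull-back to $L^\circ$ is
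\[
E=\{(g,u)\in G\times V\,|\,(g^{-1}\omega_0,u)\in L_{v,x}\}.
\]
As $K$ is connected, $E$ is nonempty and irreducible of dimension $\dim K+\dim L_{v,x}$.

By \eqref{keyeqn} and the $G$-equivariance of $L_{v,x}$, a pair $(g,u)$ lies in $E$ if and only if $gxg^{-1}+\tau_{gv,gu}\in S$. So there is a surjective morphism
\[
E\times(G/B)_x^T\to Y_{\mu;\nu}^T:(g,u,V_\bullet)\mapsto(gv,gu,gV_\bullet,gxg^{-1}).
\]
Its fibre over $(v',u',V_\bullet',x')$ is isomorphic to $\{g\in G\,|\,g(v,x)=(v',x')\}$, a coset of the stabilizer of $(v,x)$. Hence $Y_{\mu;\nu}^T$ is nonempty and irreducible. By Proposition \ref{linearprop}, \eqref{spalteqn} and \eqref{stabeqn}, its dimension is
\[
\dim K+\bigl(d(\lambda)+|\nu|\bigr)+d(\lambda)-\bigl(2d(\lambda)+|\nu|\bigr)=\dim K=2n^2+n.
\]
We have partitioned $Y$ into finitely many locally closed irreducible subsets of one dimension. Their closures are therefore distinct, and are the irreducible components of $Y$.
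\end{proof}

For $(w,\alpha)\in R_{2n}'$, write $Y_{w,\alpha}$ for the conormal bundle of $\cO_{w,\alpha}$. The correspondence \eqref{exoticeqn}, which is \cite[Corollary 3.12]{ht}, follows at once.

\begin{cor} \label{bijectioncor}
The relation $\overline{Y_{w,\alpha}}=\overline{Y_{\mu;\nu}^T}$ defines a bijection between $R_{2n}'$ and $\cT_{2n}'$.
\end{cor}
\begin{proof}
By Proposition \ref{orbitprop}, the bundles $Y_{w,\alpha}$ also partition $Y$ into finitely many locally closed irreducible subsets, each of dimension $\dim(V\times G/B)=2n^2+n$. So their closures give a second list of the irreducible components.
\end{proof}

\begin{rmk}
In particular $|R_{2n}'|=|\cT_{2n}'|$. This equality is an input to the proof in \cite{ht}, whereas here it is a consequence.
\end{rmk}

\begin{exam}
Let $n=2$. Five cotypes satisfy \eqref{kappaeqn}. They are listed below with the bipartitions they come from and the number of components of $Y$ they contribute.
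\[
\begin{array}{|c||c|c|}
\hline
\kappa&(\mu;\nu)&\text{components}\\
\hline
(2)&(2;2),\ (21;1),\ (2^2;\emptyset)&1+3+2\\
(21)&(1;21),\ (1^2;1^2),\ (1^3;1)&3+2+3\\
(2^2)&(\emptyset;2^2)&2\\
(1^3)&(1;1^3),\ (1^4;\emptyset)&3+1\\
(1^4)&(\emptyset;1^4)&1\\
\hline
\end{array}
\]
The total is $21$. On the other side, the permutations $1234$, $2143$ and $3412$ in $R_4$ admit $5$, $7$ and $9$ lower sets respectively, so $|R_4'|=21$ as well.
\end{exam}

\end{document}
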